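\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbb A}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bp}{\mathbb P}
\newcommand{\cp}{\mathcal P}
\newcommand{\cb}{\mathcal B}
\newcommand{\cf}{\mathcal F}
\newcommand{\cj}{\mathcal J}
\newcommand{\co}{\mathcal O}
\newcommand{\bG}{\overline\Gamma}
\newcommand{\bB}{\overline{\mathcal B}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\Hk}{H^{\ba^1}_\bullet(k)}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
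\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Karoubi's Construction for Every Field\\ and Every Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie showed that, in characteristic zero, the motivic reduced powers are up to nonzero constants the components of the map which sends a cycle to its $l$-th power, regarded as a cycle fixed by the cyclic group. We prove a form of this theorem for every field and every prime, the characteristic included, with all constants equal to $1$. At the characteristic the cyclic group has to be replaced by $\mu_l$, and the $l$-th power of a subvariety becomes the main component of its scheme of $(l-1)$-jets. This constructs the mod $p$ reduced powers in characteristic $p$ from algebraic cycles, without lifting to characteristic zero, and computes them on an arbitrary subvariety. For $p=2$ the result is Wu's formula on the Nash blow-up.
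\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field and $l$ a prime, possibly equal to $\chr k$. Write $z(X)$ for the sheaf $z_{equi}(X,0)$ of equidimensional cycles and $z^{\bz/l}(X)$ for its reduction mod $l$. In the pointed $\ba^1$-homotopy category $\Hk$, the sheaf $z^{\bz/l}(\ba^n)$ is the Eilenberg--MacLane space $K(\bz/l,2n,n)$. Following a topological construction of Karoubi \cite{k}, Nie \cite{nie} studied the map
$$z^{\bz/l}(\ba^n)\to z^{\bz/l}(\ba^{nl})^{C_l}$$
which takes a cycle to its $l$-th fiber power. He proved that the target is a product of Eilenberg--MacLane spaces, and that the nonzero components of the map are Voevodsky's operations $P^j$ and $\beta P^j$ \cite{v}, up to undetermined constants. He assumed that $l\ne\chr k$, that $k$ admits resolution of singularities, and that $k$ contains a primitive $l$-th root of unity. We give a version of the construction which needs none of these assumptions, and we normalize the product decomposition so that all the constants are $1$.

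The serious assumption is the first. Away from the characteristic, Kelly \cite{kelly} has provided a substitute for resolution of singularities, and fixed cycles have been studied further in Bredon motivic cohomology \cite{hvo}. For $l=\chr k=p$, Haution \cite{hau} obtained partial results on Chow groups. Primozic \cite{pr}, using work of Frankland and Spitzweck \cite{fsp}, then defined operations $P^j$, and Annala and Elmanto \cite{ae} constructed them with the expected relations in all bidegrees. Both constructions specialize Voevodsky's operations from characteristic zero. Recently Bachmann and Hopkins \cite{bhop} determined all the stable operations, by a method which avoids cycles. Annala and Elmanto \cite[Remark 1.3]{ae} point out that a direct construction should come from a total power operation for $\mu_p$, which was not available. We construct such an operation here.

For a quasi-projective scheme $X$, let
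$$JX=\underline{\Hom}(\mu_l,X)$$
be the scheme of morphisms from the scheme $\mu_l$ to $X$. The group $\mu_l$ acts on it by translation, and the fixed locus is the subscheme $\Delta:X\to JX$ of constant maps. Fix $n\ge1$ and put
$$V=J\ba^n,\qquad m=n(l-1).$$
Let $z(V)^{\mu_l}\subset z(V)$ be generated by the cycles of $\mu_l$-stable subschemes, and let $z^{\bz/l}(V)^{\mu_l}$ be its image in $z^{\bz/l}(V)$.

A cycle $Z$ on a smooth scheme $X$ determines an invariant cycle $J^\circ Z$ on $JX$. If $l\ne\chr k$, then $JX$ is a twisted form of $X^l$, and $J^\circ Z$ is the form of $Z\times\dots\times Z$. When $k$ contains the $l$-th roots of unity, this is Nie's setting. If $l=\chr k$, then $\co(\mu_l)=k[\epsilon]/\epsilon^l$ and $JX$ is the scheme of $(l-1)$-jets. For $k$ perfect and $Z$ integral we then let $J^\circ Z$ be the closure of the jets of the smooth locus of $Z$, and we extend linearly. For $X=U\times\ba^n$, Karoubi's construction consists in restricting $J^\circ Z$ from $JU\times V$ to $U\times V$. Over an imperfect field it is defined by base change from the prime field.

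\begin{main}\label{main}
Let $k$ be any field and $l$ any prime.
\begin{enumerate}
\item In $\Hk$ there are canonical isomorphisms
$$z(V)^{\mu_l}\cong\prod_{i=0}^{m-1}K(\bz/l,2n+2i,n+i)\times K(\bz,2nl,nl)$$
and
$$z^{\bz/l}(V)^{\mu_l}\cong\prod_{i=0}^{m}K(\bz/l,2n+2i,n+i)\times\prod_{i=0}^{m-1}K(\bz/l,2n+2i+1,n+i),$$
where the factors of odd degree are to be omitted if $l=\chr k$.

\item There is a canonical morphism
$$\cp:z^{\bz/l}(\ba^n)\to z^{\bz/l}(V)^{\mu_l}$$
in $\Hk$ such that, for $k$ perfect, $U$ smooth and $Z\in z^{\bz/l}(\ba^n)(U)$, the equivariant cycle class of $\cp(Z)$ is the restriction of that of $J^\circ Z$ to $U\times V$. If $l=\chr k$, then $\cp$ is induced by a morphism between the singular complexes in the derived category of Nisnevich sheaves of abelian groups.

\item Let $D^i$ and, for $l\ne\chr k$, $E^i$ be the components of $\cp$ of bidegrees $(2i,i)$ and $(2i+1,i)$. Then $D^0$ is the identity, $D^m$ is the $l$-th power, and $E^i=\beta\circ D^i$.

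\item $D^i=0$ unless $l-1$ divides $i$, and
$$D^{j(l-1)}=P^j,\qquad 0\le j\le n.$$
Here $P^j$ is the operation of \cite{v} if $l\ne\chr k$, and that of \cite{pr,ae} if $l=\chr k$.

\item If $l=\chr k$, the inclusion $z(\ba^{nl})^{C_l}\to z(\ba^{nl})$ is an isomorphism in $\Hk$, and the same holds mod $l$. Thus part 1 fails for the constant group.
\end{enumerate}
\end{main}

The construction gives a formula for the operations on any subvariety, however singular. Away from the characteristic, the counterpart of the first formula below underlies Brosnan's definition \cite{br}.

\begin{cor}\label{formula}
Let $k$ be perfect of characteristic $p$, let $X$ be smooth and quasi-projective, and let $Z\subset X$ be an integral closed subscheme of codimension $n\geq1$.
\begin{enumerate}
\item In the equivariant Chow ring $CH^*_{\mu_p}(X)/p=(CH^*(X)/p)[t]$,
$$\Delta^*[J^\circ Z]=\sum_{j=0}^nP^j[Z]\,(-t^{p-1})^{n-j}.$$
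\item Let $p=2$. Let $\nu:\widetilde Z\to X$ be the Nash blow-up of $Z$, with tautological subbundle $\mathcal T\subset\nu^*TX$. Then
$$P^j[Z]=\nu_*\bigl(c_j(\nu^*TX/\mathcal T)\cap[\widetilde Z]\bigr).$$
\end{enumerate}
\end{cor}

The difficulty at the characteristic is that jet schemes of singular varieties can have excess dimension, and that the formation of $J^\circ Z$ does not commute with pullback of cycles. Both problems disappear if one works modulo transfers. The key step is Theorem \ref{purity}: modulo transfers, the jets based on a subset of codimension $n$ behave like a subset of codimension $np$.

Sections \ref{back} and \ref{lens} contain preliminaries. Parts 1 and 5 are proved in Section \ref{fixed} (Theorems \ref{type} and \ref{collapse}), and part 2 in Sections \ref{jets} and \ref{total} (Theorem \ref{exists}). Part 3 at the characteristic is proved in Section \ref{basic}, together with the Cartan formula and stability. The remaining statements are proved in Section \ref{comp}. The preprint \cite{bhop} is used only there, to identify our operations with those of \cite{pr,ae}.

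\section{Some background}\label{back}

A field is a filtered colimit of smooth algebras over its prime field, and cycles spread out along such colimits. So the sheaves, spaces and operations in Main Theorem \ref{main} are obtained by base change from the prime field (compare \cite{hko}). \emph{From now on $k$ is perfect.} All schemes are quasi-projective.

For $U$ smooth, $z(X)(U)$ is the free abelian group on the integral closed subschemes of $U\times X$ which are quasi-finite over $U$ and dominate a component of $U$. We write $C_*$ for the singular complex and $DM$ for the category of effective motives \cite{mvw}. Isomorphisms in $DM$ are detected on function fields. We put $\bz\{w\}=\bz(w)[2w]$, and similarly for $\bz/l$. For a complex $\mathcal C$, $\mathcal C/l$ is the cone of multiplication by $l$. We shall use that
\begin{equation}\label{van}
\Hom_{DM}(\bz\{i\},\bz\{i'\}[s])=0\quad\text{if $i'<i$, or if $i'=i$ and $s\ne0$,}
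\end{equation}
and that $\bz\{i\}$ has endomorphism ring $\bz$. If $\chr k=p$, then \cite{gl} and the perfectness of $k$ give
\begin{equation}\label{vanp}
\Hom_{DM}(\bz\{i\},\bz/p\{i'\}[s])=0\quad\text{unless $i'=i$ and $s=0$.}
\end{equation}

Call a complex of presheaves on $Sm/k$ \emph{local} if it is $\ba^1$-invariant and satisfies Nisnevich descent. We regard complexes as presheaves of pointed spaces by truncation and the Dold--Kan correspondence. In this sense $F\to C_*F$ is an isomorphism in $\Hk$ for every abelian presheaf $F$. For $S\subset X$ closed, $\mathcal C_S(X)$ is the homotopy fiber of $\mathcal C(X)\to\mathcal C(X-S)$.

Choose local complexes of presheaves with transfers $\Gamma(-,w)$ representing $\bz\{w\}$. We take them cofibrant \cite{cd}, so that external products are given by chain maps which are natural for finite correspondences. A finite flat morphism $\tau:X'\to X$ of smooth schemes has a transfer $\tau_*$, given by its transposed graph. Let $z_e(S,\bullet)$ and $z^w(X,\bullet)$ be Bloch's cycle complexes, indexed by dimension and by codimension.

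\begin{prop}[\cite{bloch,fs,allchar}, {\cite[Lecture 19]{mvw}}]\label{supp}
Let $X$ be smooth and equidimensional, and let $S\subset X$ be closed.
\begin{enumerate}
\item $\Gamma_S(X,w)\simeq z_{\dim X-w}(S,\bullet)$, compatibly with the localization triangles. Transfers along finite flat morphisms correspond to push-forward of cycles.
\item If $S$ has codimension $\ge w$, then $\Gamma_S(X,w)$ has cohomology only in degree $0$, where it is the group of codimension $w$ cycles supported on $S$. On these groups, pullbacks and products are the usual operations on cycles.
\end{enumerate}
\end{prop}

The comparison in part 1 comes from $\bz\{w\}\cong C_*z(\ba^w)$ and from the inclusion
\begin{equation}\label{FS}
C_*z(\ba^w)(X)\subset z^w(X\times\ba^w,\bullet),
\end{equation}
which is a Zariski local quasi-isomorphism and commutes with push-forward. Part 2 gives a quasi-isomorphism of complexes of presheaves with transfers
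\begin{equation}\label{colim}
z(\ba^w)(U)\simeq\colim_S\Gamma_S(U\times\ba^w,w),
\end{equation}
where $S$ runs over the closed subsets which are quasi-finite over $U$. Forgetting supports gives a class map $cl:C_*z(\ba^w)\to\bz\{w\}$. In the same way we get a class map $z^w(X,\bullet)\to\Gamma(X\times\Delta^\bullet,w)\simeq\Gamma(X,w)$.

\begin{lem}\label{class}
The first class map is an isomorphism in $DM$, and the second is a quasi-isomorphism.
\end{lem}

\begin{proof}
The first is an endomorphism of $\bz\{w\}$, hence an integer. It sends the diagonal in $z(\ba^w)(\bp^w)$ to the class of a point, so the integer is $\pm1$. By \eqref{FS} and homotopy invariance, the second is then a Zariski local quasi-isomorphism. Its source and target satisfy Zariski descent.
\end{proof}

We identify $z^{\bz/l}(\ba^w)$ with $K(\bz/l,2w,w)$ by $cl$. The following theorem of Suslin takes the place of resolution of singularities.

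\begin{thm}[\cite{sus}, {\cite[Lecture 18]{mvw}}]\label{suslin}
If $Q$ is affine and equidimensional and $F$ is a function field over $k$, then the inclusion $C_*z(Q)(F)\to z_0(Q_F,\bullet)$ is a quasi-isomorphism.
\end{thm}

In the rest of this section $\chr k=p>0$. Power operations are classically made additive by dividing out the image of the transfer. We need to do this on the level of complexes.

\begin{defn}
A \emph{cover} is a finite flat morphism $\rho:Y\to A$ of degree $p$ between smooth connected schemes. It is \emph{radicial} if it is a universal homeomorphism. For a smooth $A$-scheme $T$, let $\tau:T_Y=T\times_AY\to T$ be the projection, and put
$$\bG(T,w)=\Cone\bigl(\tau_*:\Gamma(T_Y,w)\to\Gamma(T,w)\bigr).$$
\end{defn}

Since $\tau$ is flat, $\bG$ is strictly contravariant in $T$. It is also contravariant for those base changes of $\rho$ which are again covers.

\begin{lem}\label{bar}
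For radicial covers, $\tau_*\tau^*=p$ and $\tau^*\tau_*=p$. There are natural products $\bG(T,w)\otimes\bG(T,w')\to\bG(T,w+w')$ extending those of $\Gamma$, and the map $\bG\to\bG/p$ has a natural retraction $\kappa$.
\end{lem}

\begin{proof}
The scheme $T_Y\times_TT_Y$ is finite flat of degree $p$ over $T_Y$ and is supported on the diagonal, so its cycle is $p$ times the diagonal. This proves the second identity, and the first is clear. Write $\partial(a,b)=(\partial a+\tau_*b,-\partial b)$ for the differential of the cone. Then $(a,b)\mapsto(0,\tau^*a)$ is a null-homotopy of $p$, which gives $\kappa$. For $(a,b)$ of degree $q$ put
$$(a,b)(a',b')=\bigl(aa',\ b\,\tau^*a'+(-1)^q\,\tau^*a\;b'\bigr).$$
The Leibniz rule follows from the projection formula and $(\tau^*\tau_*b)b'=pbb'=b(\tau^*\tau_*b')$.
\end{proof}

\section{Lens spaces}\label{lens}

Fix an integer $r$ larger than all the weights under consideration; nothing below changes when $r$ is increased. Let $\mu_l$ act on $E=\ba^{r+1}-\{0\}$ by scalars, and put $B=E/\mu_l$. We use $(1,0,\dots,0)$ and its image as base points. In every characteristic, $B$ is the complement of the zero section of $\co(-l)$ over $\bp^r$. Let $t=c_1(\co(1))\in H^{2,1}(B,\bz)$, and let $u\in H^{1,1}(B,\bz/l)$ be the class which vanishes at the base point and satisfies $\beta u=t$. Put
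$$\cb_w=\Gamma(-\times B,w)=\bz\{w\}\oplus\tB_w,$$
where $\tB_w$ is the fiber of the restriction $\alpha_0:\cb_w\to\bz\{w\}$ to the base point.

The Gysin triangle of the zero section reads
\begin{equation}\label{gysin}
\bigoplus_{j=1}^w\bz\{w-j\}\to\bigoplus_{j=0}^w\bz\{w-j\}\to\cb_w.
\end{equation}
The first map is $-l$ times the inclusion, and the second is multiplication by $t^j$ on the $j$-th summand. Mod $l$ the triangle splits, and as in \cite[Section 6]{v} we get
\begin{equation}\label{modl}
\cb_w/l\cong\bigoplus_{j=0}^w\bz/l\{w-j\}\,t^j\ \oplus\ \bigoplus_{j=1}^w\bz/l\{w-j\}[1]\,ut^{j-1}.
\end{equation}
For $j\ge1$ let $\alpha_j:\cb_w\to\bz/l\{w-j\}$ be the coefficient of $t^j$ in \eqref{modl}.

\begin{prop}\label{integral}
The $\alpha_j$ define an isomorphism $\cb_w\cong\bz\{w\}\oplus\bigoplus_{j=1}^w\bz/l\{w-j\}$.
\end{prop}

\begin{proof}
By \eqref{gysin} there is an isomorphism from the right side to $\cb_w$ whose restriction to $\bz\{w-j\}$ is multiplication by $t^j$. By \eqref{van}, its composite with $(\alpha_j)$ is a triangular matrix with identities on the diagonal.
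\end{proof}

If $l=p=\chr k$, then $E\to B$ is a radicial cover, and we put $\bB_w=\bG(-\times B,w)$.

\begin{prop}\label{barB}
If $l=p=\chr k$, the $\alpha_j$ induce an isomorphism
$$\bB_w\cong\bigoplus_{j=0}^w\bz/p\{w-j\}\,t^j$$
in $DM$. It takes the product of Lemma \ref{bar} to the product of polynomials in $t$.
\end{prop}

\begin{proof}
As $r>w$, pullback identifies $\bz\{w\}$ with $\Gamma(-\times E,w)$. Since $\tau_*\tau^*=p$, the transfer is then $p$ times the inclusion of $\bz\{w\}$ in $\cb_w$. So the $\alpha_j$ mod $p$ extend to the cone, uniquely by \eqref{van}, and give an isomorphism. The external product on $\bB$ commutes with finite correspondences, so it is a morphism in $DM$. By \eqref{vanp}, it is determined by its restrictions to the objects $\bz\{i\}\otimes\bz\{i'\}$. There the assertion is that $t^jt^{j'}=t^{j+j'}$.
\end{proof}

In particular $H^0\bB_w(X)=CH^w(X\times B)/p=CH^w_{\mu_p}(X)/p$ for $X$ smooth with trivial action.

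\section{The fixed point set}\label{fixed}

We treat two cases together. In the first, $G=\mu_l$ and $E,B$ are as above. In the second, $l=p=\chr k$, the group $G=C_p$ acts on $E=\ba^1$ by translations, and $B=E/G\cong\ba^1$. We define $\cb_w$ and $\tB_w$ as before, so $\tB_w=0$ in the second case. This reflects the contractibility of $BC_p$ observed by Morel and Voevodsky \cite{mv}. For a $G$-scheme $X$ put $X_G=(X\times E)/G$.

Let $W$ be a representation of $G$ of dimension $N$, whose fixed subspace $W_0$ has dimension $n$. As $G$ has prime order, it acts freely on $W^\circ=W-W_0$. Let $Q=W/G$, let $Q_0\subset Q$ be the image of $W_0$, and let $Q^\circ=W^\circ/G$.

\begin{defn}
Let $z(W)^G(U)\subset z(W)(U)$ consist of the cycles whose restriction to $U\times W^\circ$ is a flat pullback from $U\times Q^\circ$. Let $z^{\bz/l}(W)^G$ be the image of $z(W)^G$ in $z^{\bz/l}(W)$.
\end{defn}

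These are presheaves with transfers. A basis of $z(W)^G(U)$ is given by the integral cycles in $z(W_0)(U)$ together with the closures of the pullbacks from $U\times Q^\circ$ of the integral cycles in $z(Q)(U)$ which do not lie in $U\times Q_0$. Hence $z(W)^G$ is generated by the cycles of $G$-stable subschemes, as in the introduction. Moreover
\begin{equation}\label{quot}
z(W)^G/z(W_0)\cong z(Q)/z(Q_0),
\end{equation}
because both sides are the same subpresheaf of $z(Q^\circ)$.

If $G$ is \'etale, the basis elements are reduced and have no common components. Then $z^{\bz/l}(W)^G=z(W)^G/l$ is the usual sheaf of invariant cycles mod $l$. If $G=\mu_p$ in characteristic $p$, then $p\,z(W)\subset z(W)^G$, because $W^\circ\to Q^\circ$ is radicial of degree $p$. In this case
\begin{equation}\label{modp}
z^{\bz/p}(W)^G=z(W)^G/p\,z(W).
\end{equation}

Let $S$ run over the closed subsets of $U\times W$ which are quasi-finite over $U$ and have $G$-stable complement, and let $S_G\subset U\times W_G$ be the image of $S\times E$. The components of the $S_G$ of codimension $N$ pull back on $U\times W\times E$ exactly to the cycles $Z\times E$, with $Z$ in the above basis. So Proposition \ref{supp} gives
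\begin{equation}\label{eqcolim}
z(W)^G(U)\simeq\colim_S\Gamma_{S_G}(U\times W_G,N).
\end{equation}
Since $W_G$ is a vector bundle over $B$, forgetting supports defines the \emph{equivariant class map}
$$\gamma:C_*z(W)^G\to\cb_N$$
in $DM$. This is Nie's map from fixed points to homotopy fixed points. Let $e\in H^{2(N-n),N-n}(B,\bz)$ be the Euler class of $(W/W_0)_G$. The next proposition combines the localization triangle of \cite[Section 3]{nie} with the usual isotropy separation argument (compare \cite{hvo}).

\begin{prop}\label{square}
The map $(\gamma,e):C_*z(W)^G\oplus\tB_n\to\cb_N$ is an isomorphism in $DM$.
\end{prop}

\begin{proof}
Restrict from $W_G$ to $W^\circ_G$, with and without supports, and take fibers. Using the Thom isomorphism for $W_0\times B\subset W_G$, we get a morphism of triangles
$$\begin{CD}
C_*z(W_0)@>>>C_*z(W)^G@>>>C_*\bigl(z(W)^G/z(W_0)\bigr)\\
@VVV@VV\gamma V@VVV\\
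\cb_n@>e>>\cb_N@>>>\Gamma(-\times W_G^\circ,N).
\end{CD}$$
On a function field $F$, the right vertical arrow is, by \eqref{quot}, the composite
\begin{align*}
C_*\bigl(z(Q)/z(Q_0)\bigr)(F)&\to z_0(Q_F,\bullet)/z_0(Q_{0,F},\bullet)\to z^N(Q^\circ_F,\bullet)\\
&\to z^N((W^\circ_G)_F,\bullet)\to\Gamma((W^\circ_G)_F,N).
\end{align*}
The first map is a quasi-isomorphism by Theorem \ref{suslin}, the second by localization \cite{bloch}, and the last by Lemma \ref{class}. For $G=\mu_l$, the scheme $W_G^\circ$ is the complement of the zero section in a vector bundle of rank $r+1>N$ over $Q^\circ$. For $G=C_p$, it is an affine line bundle over $Q^\circ$. So the third map is a quasi-isomorphism too.

It follows that the left square is homotopy cocartesian. Its left arrow sends $Z$ to the class of $Z\times B$. By Lemma \ref{class}, this is the inclusion of the first summand of $\cb_n=\bz\{n\}\oplus\tB_n$, and the proposition follows.
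\end{proof}

\begin{thm}\label{collapse}
If $\chr k=p$, then for every representation $W$ of $C_p$ the inclusions $z(W)^{C_p}\to z(W)$ and $z^{\bz/p}(W)^{C_p}\to z^{\bz/p}(W)$ are isomorphisms in $\Hk$.
\end{thm}

\begin{proof}
Here $\gamma$ and the restriction $\cb_N\to\bz\{N\}$ to the base point are isomorphisms. Their composite is the inclusion followed by $cl$. The second statement follows by reduction mod $p$.
\end{proof}

From now on $G=\mu_l$ and $W=V$. If $l\ne\chr k$, reduction mod $l$ gives a map $\gamma:C_*z^{\bz/l}(V)^G\to\cb_{nl}/l$. If $l=p=\chr k$, then under \eqref{eqcolim} the transfer from $U\times V\times E$ is the map $\tau^*\tau_*=p:z(V)\to z(V)^G$. Passing to cones and using \eqref{modp}, we get a map $\gamma:C_*z^{\bz/p}(V)^G\to\bB_{np}$.

The representation $V$ contains each character $n$ times. Write $V=V_0\oplus L_1\oplus\dots\oplus L_m$, where $L_i$ has weight $\chi_i$ and $(\chi_1,\dots,\chi_m)$ is the sequence $1,\dots,l-1$ repeated $n$ times. Put
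$$e_i=\chi_{i+1}\cdots\chi_m\,t^{m-i}\quad(0\le i\le m),\qquad e_i'=\chi_{i+1}\cdots\chi_m\,ut^{m-i-1}\quad(0\le i<m).$$
Thus $e_i$ is the equivariant class of the subspace $V_0\oplus L_1\oplus\dots\oplus L_i$ of $V$, and $\beta e'_i=e_i$. With $d=-t^{l-1}$, Wilson's theorem gives
\begin{equation}\label{wilson}
e_{j(l-1)}=d^{\,n-j}.
\end{equation}

\begin{thm}\label{type}
In each of the three cases above, $\gamma$ is an isomorphism onto the sum of the summands of weight $\ge n$ of its target. The coefficients of the $e_i$, and in the case of $\cb_{nl}/l$ also those of the $e'_i$, give the isomorphisms of part 1 of Main Theorem \ref{main}.
\end{thm}

\begin{proof}
We have $e=d^n=\pm t^m$. So multiplication by $e$ maps $\tB_n$ isomorphically onto the summands of weight $<n$ in Propositions \ref{integral} and \ref{barB}, and it does the same for $\tB_n/l$ in \eqref{modl}. Proposition \ref{square} remains true after reduction mod $l$. It also remains true after passing to the cones of the transfers, whose sources are identified by Lemma \ref{class}. Hence $\gamma$, followed by the projection to the summands of weight $\ge n$, is an isomorphism. The other components of $\gamma$ then vanish by \eqref{van}. The Dold--Kan correspondence gives the statements in $\Hk$.
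\end{proof}

\section{Jets}\label{jets}

In this section $\chr k=p>0$. For a cover $\rho:Y\to A$, let $RX=R_\rho X$ be the Weil restriction of $X\times Y$ along $\rho$. A point of $RX$ with values in an $A$-scheme $T$ is a morphism $T_Y\to X$. The functor $R$ preserves fiber products, open and closed immersions, and smooth and \'etale morphisms, and it multiplies the relative dimension of a smooth morphism by $p$ \cite[Section A.5]{cgp}. Constant maps give a morphism $\Delta:X\times A\to RX$. For the cover $E\to B$ we have $RX=(JX)_G$.

For $S\subset X$ closed, let $S^\rho\subset RX$ be the set of maps whose set-theoretic image lies in $S$. It is closed because $\tau$ is open, and $\Delta^{-1}(S^\rho)=S\times A$.

Suppose that $\rho$ is radicial. Then $S^\rho$ is the complement of $R(X-S)$. If $S$ is smooth and connected, then so is $RS$, because the evaluation map $(RS)_Y\to S\times Y$ is smooth with affine spaces as fibers. For $Z\subset X$ integral, let $R^\circ Z$ be the closure of $R(Z_{sm})$. For the cover $E\to B$ this is $(J^\circ Z)_G$.

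For $X$ smooth, the codimension of $S^\rho$ is only that of $S$. The next theorem says that modulo transfers it behaves as though it were $p$ times as large.

\begin{thm}\label{purity}
Let $\rho$ be radicial, $X$ smooth, and $S\subset X$ closed of codimension $\ge n$. Then $\bG_{S^\rho}(RX,w)$ is acyclic for $w<np$. For $w=np$ it has cohomology only in degree $0$, where it is the $\bz/p$-vector space with basis the classes $[R^\circ Z]$, for $Z$ a component of $S$ of codimension $n$.
\end{thm}

\begin{proof}
For $S'\subset S$ closed there is a triangle
$$\bG_{S'^\rho}(RX,w)\to\bG_{S^\rho}(RX,w)\to\bG_{(S-S')^\rho}(R(X-S'),w).$$
Take for $S'$ the singular locus of $S$ and use induction on $\dim S$. This reduces us to the case where $S$ is smooth and connected, of codimension $c\ge n$. Then $RS$ is a closed subscheme of $RX$ contained in $S^\rho$.

Let $\phi$ be a point of $S^\rho-RS$, with residue field $F$. The fiber of $\tau$ over $\phi$ is $\Spec\Lambda$ for a local $F$-algebra $\Lambda$ of dimension $p$, and $\phi$ is a morphism $\Spec\Lambda\to X$ which sends the closed point into $S$. If $\Lambda$ were a field, this morphism would factor through the scheme $S$, and $\phi$ would lie in $RS$. So $\Lambda$ has length greater than $1$. The prime $p$ is the product of this length and the residue degree. Hence the residue field of $\Lambda$ is $F$.

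Thus over $S^\rho-RS$ the finite morphism $\tau$ is bijective and induces isomorphisms of residue fields. It is therefore an isomorphism of reduced schemes over each stratum of a finite stratification. By Proposition \ref{supp} and localization, these strata contribute nothing to the cone of $\tau_*$. That is,
$$\bG_{S^\rho}(RX,w)\simeq\bG_{RS}(RX,w).$$

Now $RS\subset RX$ and $(RS)_Y\subset(RX)_Y$ are smooth and connected, of codimension $cp$. If $w<cp$, both terms of the cone are acyclic. In the remaining case $c=n$ and $w=np$. Then both terms are $\bz$, generated by the fundamental classes, and $\tau_*$ is multiplication by $p$.
\end{proof}

\begin{lem}\label{local}
If $\rho$ is radicial, the complex of presheaves $X\mapsto\bG(RX,w)$ is local.
\end{lem}

\begin{proof}
The map $R(X\times\ba^1)\to RX$ is a vector bundle, and $R\emptyset=\emptyset$. It remains to see that $R$ preserves elementary Nisnevich squares. Let $X'\to X$ be \'etale and an isomorphism over a reduced closed subscheme $S$. A field-valued point of $S^\rho$ is a map from a local Artin scheme to $X$ whose closed point goes to $S$. Such a map lifts uniquely to $X'$. So the \'etale morphism $RX'\to RX$ is an isomorphism over $S^\rho$.
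\end{proof}

\section{The total reduced power operation}\label{total}

Suppose first that $l\ne\chr k$, and let $\zeta$ be a primitive $l$-th root of unity. Over $k(\zeta)$, the space $V$ is a product of copies of $\ba^n$ indexed by the points of $\mu_l$. For $Z\in z(\ba^n)(U)$, the fiber power $Z\times_U\dots\times_UZ$ is invariant under all permutations of the factors, so it descends to $z(V)^G(U)$. Its reduction mod $l$ depends only on that of $Z$. This defines $\cp$ as a morphism of sheaves of pointed sets, and $\cp(Z)$ is the restriction of the cycle $J^\circ Z$ to $U\times V$. This proves part 2 of Main Theorem \ref{main} in this case.

\emph{In the rest of this section and in the next, $l=p=\chr k$.} For any cover $\rho$ put
$$\cf^\rho_n(U)=\colim_S\bG_{S^\rho}\bigl(R_\rho(U\times\ba^n),np\bigr),$$
where $S$ runs over the closed subsets of $U\times\ba^n$ which are quasi-finite over $U$. Forgetting supports and restricting to the constant maps with values in $U\times0$ gives
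\begin{equation}\label{psi}
\psi:\cf^\rho_n\to\bG(-\times A,np).
\end{equation}

Now take the cover $E\to B$. Write $\cf_n=\cf_n^\rho$ and $\cj_w(X)=\bG(RX,w)$, so that $\cj_{w,S}(X)=\bG_{S^\rho}(RX,w)$. Let $\lambda$ be the composite
$$\lambda:\cj_{np}\overset{\Delta^*}\longrightarrow\bB_{np}\longrightarrow\bz/p\{n\},$$
where the second map is the coefficient of $d^n$. It is a morphism in the derived category of presheaves, so it acts on cohomology with supports and commutes with all pullbacks.

\begin{lem}\label{lead}
If $S\subset X$ has codimension $\ge n$, then $\lambda:\cj_{np,S}(X)\to\Gamma_S(X,n)/p$ is a quasi-isomorphism, and $\lambda[R^\circ Z]=[Z]$.
\end{lem}

\begin{proof}
By Theorem \ref{purity} and Proposition \ref{supp}, it is enough to prove the formula. The class $\lambda[R^\circ Z]$ is supported on $Z$, so it is a multiple of $[Z]$. To find the multiple we may shrink $X$ around the generic point of $Z$. So let $Z=f^{-1}(0)$ for a smooth morphism $f:X\to\ba^n$. As $Rf$ is smooth, we are reduced to $Z=\{0\}\subset\ba^n$. Then $RZ$ is the zero section of the vector bundle $V_G=\ba^n\times(V/V_0)_G$ over $B$. Its Thom class restricts on $\ba^n\times B$ to the product of $[0]$ and the Euler class $d^n$ of $(V/V_0)_G$.
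\end{proof}

By Lemma \ref{lead} and \eqref{colim}, $\lambda$ induces an isomorphism
\begin{equation}\label{model}
\cf_n\cong z^{\bz/p}(\ba^n)
\end{equation}
in the derived category of presheaves. Note that we did not have to compute the pullback of any cycle of jets to obtain it.

\begin{thm}\label{exists}
There is a canonical morphism $\Theta:\bz/p\{n\}\to\cj_{np}$ in the derived category of Nisnevich sheaves of abelian groups such that
$$\Theta[Z]=[R^\circ Z]$$
for every integral closed subscheme $Z$ of codimension $n$ in a smooth scheme $X$. The composite $\Psi=\Delta^*\Theta:\bz/p\{n\}\to\bB_{np}$ factors uniquely as $\gamma\circ\cp$, with
$$\cp:\bz/p\{n\}\cong C_*z^{\bz/p}(\ba^n)\to C_*z^{\bz/p}(V)^G.$$
\end{thm}

\begin{proof}
Forgetting supports and restricting to $U\times0$ gives a map $\cf_n\to\cj_{np}$. By \eqref{model} and Lemma \ref{class}, its composite with $\lambda$ is the map $cl:z^{\bz/p}(\ba^n)\to\bz/p\{n\}$, which becomes an isomorphism after Nisnevich and $\ba^1$-localization. The complex $\cj_{np}$ is local by Lemma \ref{local}. So our map extends uniquely to a morphism $\Theta$ on $\bz/p\{n\}$, and $\lambda\Theta=id$. Apply this identity to cohomology with supports in $Z$. There $\lambda$ is bijective and sends $[R^\circ Z]$ to $[Z]$, so $\Theta[Z]=[R^\circ Z]$.

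The restriction of $\Psi$ to $\cf_n$ is $\psi$. Its component of weight $i$ factors through the complex $\colim_S\Gamma_S(U\times\ba^n,i)/p$, which is acyclic for $i<n$. So $\Psi$ has no components of weight $<n$, and Theorem \ref{type} gives the factorization.
\end{proof}

For $Z\in z^{\bz/p}(\ba^n)(U)$, the theorem applied to $X=U\times\ba^n$ shows that $\gamma\cp(Z)$ is the restriction of the equivariant class of $J^\circ Z$ to $U\times V_0$. By homotopy invariance this is the same as its restriction to $U\times V$. This completes the proof of part 2 of Main Theorem \ref{main}.

\section{Basic properties}\label{basic}

For a class $x$ of bidegree $(2n,n)$ on a pointed motivic space, the definition of the components reads
$$\Psi(x)=\sum_{i=0}^mD^i(x)\,e_i.$$
The identity $\lambda\Theta=id$ says that $D^0=id$. We put $D^i(x)=0$ for $i>m$.

\begin{lem}\label{divisor}
If $x$ is the class of a smooth divisor, then $\Psi(x)=x^p+xd$.
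\end{lem}

\begin{proof}
Let the divisor $Z$ be the zero scheme of a section of a line bundle $\mathcal L$, and let $ev:(RX)_E\to X$ be the evaluation map. Then $RZ$ is smooth of codimension $p$ and is the zero scheme of a section of the rank $p$ bundle $\tau_*ev^*\mathcal L$. On $X\times B$ this bundle is $\bigoplus_{a=0}^{p-1}\mathcal L\boxtimes\co(a)$. Its top Chern class is $\prod_a(x+at)=x^p-t^{p-1}x$.
\end{proof}

\begin{thm}\label{cartan}
For classes $x,y$ of bidegrees $(2n,n)$ and $(2n',n')$ we have the Cartan formula $\Psi(xy)=\Psi(x)\Psi(y)$. If $\sigma\in\widetilde H^{2,1}(\bp^1,\bz/p)$ is the class of a point, then $D^i(x\wedge\sigma)=D^i(x)\wedge\sigma$ for all $i$.
\end{thm}

\begin{proof}
Lemma \ref{bar} gives products $\cj_w\otimes\cj_{w'}\to\cj_{w+w'}$ which commute with $\Delta^*$. By Zariski descent they extend to cohomology with supports. If $S$ and $S'$ are quasi-finite over $U$, then so is $S\times_US'$. We therefore get a product $\pi:\cf_n\otimes\cf_{n'}\to\cf_{n+n'}$ with $\psi\circ\pi=\psi\cdot\psi$.

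Let $\iota_n:\cf_n\to\bz/p\{n\}$ be the universal class given by \eqref{model}, so that $\psi=\Psi(\iota_n)$. By Proposition \ref{barB}, we have an equality of polynomials in $t$
$$\Psi(\pi^*\iota_{n+n'})=\Psi(\iota_n)\Psi(\iota_{n'}).$$
The coefficient of $d^{n+n'}$ gives $\pi^*\iota_{n+n'}=\iota_n\iota_{n'}$. So the equality is the universal case of the Cartan formula.

By Lemma \ref{divisor}, $\Psi(\sigma)=\sigma d$. Replacing $n$ by $n+1$ multiplies each $e_i$ by $d$. The second assertion follows.
\end{proof}

To identify the last component, we deform a radicial cover into an \'etale one.

\begin{thm}\label{top}
$D^m:K(\bz/p,2n,n)\to K(\bz/p,2np,np)$ is the $p$-th power.
\end{thm}

\begin{proof}
Consider the cover
$$\rho:\ba^2\to\ba^2,\qquad(c,y)\mapsto(c,y^p-cy).$$
Let $\rho_0$, $\rho_1$ and $\rho^\circ$ be its restrictions over $c=0$, $c=1$ and $c\ne0$. The first is radicial, and the other two are \'etale. For $\rho$, $\rho_0$ and $\rho_1$, both $Y$ and $A$ are affine spaces. So pullback identifies the target of \eqref{psi} with $M=\bz/p\{np\}$, compatibly with restriction.

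\emph{Step 1.} Both $\rho_0$ and $E\to B$ restrict to the $p$-th power map $\rho_2$ of $\ba^1-\{0\}$; in $E$ we use the first coordinate axis. By Theorem \ref{purity}, the restrictions $\cf_n^{\rho_0}\to\cf_n^{\rho_2}\leftarrow\cf_n$ are quasi-isomorphisms which match the classes $[R^\circ Z]$. The fiber of $\rho_2$ over $1$ is $p$ times the point $1$, so restriction to these two points defines a map $\bG(-\times(\ba^1-\{0\}),np)\to M$. It induces the above identification for $\rho_0$, and the coefficient of $e_m=1$ for $E\to B$. Hence $D^m$ is the map
$$\psi:z^{\bz/p}(\ba^n)\cong\cf_n^{\rho_0}\to M.$$

\emph{Step 2.} Let $Z\in z^{\bz/p}(\ba^n)(U)$ be supported on $S\subset X=U\times\ba^n$. \'Etale locally on the base, $R_{\rho^\circ}X$ is $X^p$, and the external power $Z^{\times p}$ descends to a cycle $\Nm(Z)$ on it. This cycle is supported on $S^{\rho^\circ}$, which has codimension $\ge np$, and it is natural in $U$. By Proposition \ref{supp} we get maps of presheaves of pointed spaces
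\begin{equation}\label{norm}
z^{\bz/p}(\ba^n)\to\colim_S\Gamma_{S^{\rho^\circ}}(R_{\rho^\circ}X,np)/p\to\cf_n^{\rho^\circ}/p.
\end{equation}
The restriction $\cf_n^\rho\to\cf_n^{\rho^\circ}$ is a quasi-isomorphism. Indeed, $R_{\rho_0}X$ is a smooth divisor in $R_\rho X$, so by Proposition \ref{supp} the fiber is the colimit of the complexes $\bG_{S^{\rho_0}}(R_{\rho_0}X,np-1)$. These are acyclic by Theorem \ref{purity}. So \eqref{norm} lifts to a map $\Nm:z^{\bz/p}(\ba^n)\to\cf_n^\rho/p$.

We claim that the composite
$$z^{\bz/p}(\ba^n)\overset{\Nm}\longrightarrow\cf_n^\rho/p\to\cf_n^{\rho_0}/p\overset\kappa\longrightarrow\cf_n^{\rho_0}\cong z^{\bz/p}(\ba^n)$$
is the identity. Its source and target are presheaves of sets, so it suffices to compute multiplicities. Each step makes sense for an open subscheme of $X$ and commutes with restriction to it. We may therefore assume that $S$ is smooth and connected and that $Z=a[S]$. Then $\Nm(Z)=a^p[R_\rho S]$, which restricts to $a[R_{\rho_0}S]$. This proves the claim.

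\emph{Step 3.} By Steps 1 and 2 and the naturality of $\kappa$, the map $D^m$ is the composite of $\psi\circ\Nm:z^{\bz/p}(\ba^n)\to M/p$ with $\kappa:M/p\to M$. We may compute $\psi\circ\Nm$ over $c=1$ instead of $c=0$. There, by \eqref{norm}, it factors as
$$z^{\bz/p}(\ba^n)\to\Gamma(-\times\ba^1,np)/p\simeq\bz\{np\}/p\to M/p.$$
The cover $\rho_1$ splits over $0\in\ba^1$. Restricting to this point, we see that the first arrow is the pullback of $Z^{\times p}$ along the diagonal, which is the $p$-th power. The remaining composite $\bz\{np\}/p\to M/p\to M$ is a morphism in $DM$ whose restriction to $\bz\{np\}$ is reduction mod $p$. It is the identity by \eqref{van}.
\end{proof}

This proves part 3 of Main Theorem \ref{main} for $l=\chr k$.

\section{Comparison with the known operations}\label{comp}

Suppose first that $l\ne\chr k$. We recall from \cite[Sections 5--9]{v} that the total power operation, pulled back to $B$, has the form
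\begin{equation}\label{voev}
x\mapsto\sum_{j=0}^nP^j(x)\,d^{\,n-j}+\sum_{j=0}^{n-1}\beta P^j(x)\,(-ut^{l-2})\,d^{\,n-j-1}
\end{equation}
on classes of bidegree $(2n,n)$, and that $P^0(x)=x$ and $P^n(x)=x^l$.

\begin{thm}\label{tame}
If $l\ne\chr k$, then $D^{j(l-1)}=P^j$ and $E^{j(l-1)}=\beta P^j$, and the other components of $\cp$ vanish.
\end{thm}

\begin{proof}
The degree of $k(\zeta)/k$ is prime to $l$, so base change is injective on the mod $l$ motivic cohomology of any pointed space. We may thus assume that $\zeta\in k$. By \eqref{wilson} and \eqref{voev}, it is enough to show that $\gamma\circ\cp$ is Voevodsky's total operation. This is noted in \cite[Section 8]{nie}; we give an argument for our definition of $\gamma$.

The total operation is the restriction along $\Delta$ of a norm for the finite \'etale morphism $E\to B$ \cite[Example 7.25 and Section 14]{bhoy}. The norm of the pointed space $X/(X-S)$ is $(X^l)_G/(X^l-S^l)_G$ \cite[Section 3]{bhoy}. So we have maps of spaces
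$$\Gamma_S(X,n)/l\to\Gamma_{(S^l)_G}\bigl((X^l)_G,nl\bigr)/l,$$
natural in $(X,S)$, which become the $l$-fold external product on $X^l\times E$. Take $X=U\times\ba^n$, restrict to $U\times V_G$, and pass to the colimit over the $S$ which are quasi-finite over $U$. By \eqref{colim} and \eqref{eqcolim}, we get a map of presheaves of \emph{sets} $z^{\bz/l}(\ba^n)\to z^{\bz/l}(V)^G$. Its composite with the inclusion into $z^{\bz/l}(V)$ is the fiber power, so this map is $\cp$. Forgetting supports gives the assertion.
\end{proof}

Now let $l=p=\chr k$, and let $H$ be the spectrum representing mod $p$ motivic cohomology. The operations $P^j$ of \cite{pr} and of \cite{ae} are morphisms $H\to\Sigma^{2j(p-1),j(p-1)}H$. On Chow groups they satisfy the Cartan formula, and the total operation sends a divisor class $x$ to $x+x^p$. We use the following theorem of Bachmann and Hopkins.

\begin{thm}[{\cite[Section 1.2]{bhop}}]\label{bh}
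The $H$-module $H\wedge H$ is free on the Milnor monomials $\prod_{s\ge0}\tau_s^{\epsilon_s}\prod_{s\ge1}\xi_s^{r_s}$, with $\epsilon_s\in\{0,1\}$. Here $\tau_s$ has bidegree $(2p^s-1,p^s-1)$ and $\xi_s$ has bidegree $(2p^s-2,p^s-1)$.
\end{thm}

\begin{thm}\label{wild}
If $l=p=\chr k$, then $D^{j(p-1)}=P^j$, and the other components of $\cp$ vanish.
\end{thm}

\begin{proof}
By Theorem \ref{cartan}, the $D^i$ for varying $n$ commute up to homotopy with the structure maps of $H$. By the Milnor exact sequence they are induced by a morphism $H\to\Sigma^{2i,i}H$.

By Theorem \ref{bh} and \eqref{vanp}, the dimension of the space of such morphisms is the number of monomials of weight $i$ in the $\xi_s$. This is also the dimension in degree $2i$ of the topological Steenrod algebra modulo the two-sided ideal generated by the Bockstein. In that degree this quotient acts faithfully on the product $x_1\cdots x_q$ of the hyperplane classes of $q$ projective spaces, if $q$ and their dimensions are large \cite{s}. The composites of the motivic $P^j$ act on $x_1\cdots x_q$ by the topological formulas. Counting dimensions, we see that a morphism $H\to\Sigma^{2i,i}H$ is determined by its value on $x_1\cdots x_q$.

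Finally, Lemma \ref{divisor} and Theorem \ref{cartan} give
$$\Psi(x_1\cdots x_q)=\prod_{s=1}^q(x_s^p+x_sd)=\sum_{j=0}^qP^j(x_1\cdots x_q)\,d^{\,q-j}.$$
The theorem now follows from \eqref{wilson}.
\end{proof}

This completes the proof of Main Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{formula}]
Part 1 combines Theorems \ref{exists} and \ref{wild}.

For part 2, let $Y$ and $A$ be the total spaces of $\co(-1)$ and $\co(-2)$ over $\bp^r$, and let $\rho:Y\to A$ be the squaring map. This is a radicial cover, and it restricts to $E\to B$ away from the zero section. The points of $Y\times_AY$ are the pairs $(y,y+\epsilon)$ with $\epsilon\in\co(-1)$ and $\epsilon^2=0$. So $(RX)_Y$ is the vector bundle $TX\boxtimes\co(1)$ over $X\times Y$, and $\Delta$ becomes its zero section.

Scheme-theoretic closure commutes with flat base change. Hence $(R^\circ Z)_Y$ is the closure of $TZ_{sm}\boxtimes\co(1)$. This is the image of the bundle $\mathcal T\boxtimes\co(1)$ over $\widetilde Z\times Y$ under a proper birational morphism. Put $\mathcal N=\nu^*TX/\mathcal T$. Intersecting with the zero section gives
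$$\rho^*\Delta^*[R^\circ Z]=\nu_*\bigl(c_n(\mathcal N\boxtimes\co(1))\cap[\widetilde Z\times Y]\bigr)=\sum_{j=0}^n\nu_*\bigl(c_j(\mathcal N)\cap[\widetilde Z]\bigr)\,t^{n-j}.$$
The Chow rings of $X\times A$ and $X\times Y$ are both equal to that of $X\times\bp^r$, and $\rho^*$ is the identity. So $\Delta^*[R^\circ Z]$ is given by the same sum. Restrict to $X\times B$ and compare with part 1.
\end{proof}

We end with three remarks on the case $l=p=\chr k$.

\begin{rmk}
The restriction of $J^\circ Z$ to $U\times V$ cannot in general be taken on the level of equidimensional cycles. For $U=\Spec k[x]$ and $Z=\{y^p=x\}\subset U\times\ba^1$, the intersection is given by the single equation $(y_0+\dots+y_{p-1})^p=x$. Its fibers over $U$ have dimension $p-1$. This is why $\cp$ is constructed through the model $\cf_n$.
\end{rmk}

\begin{rmk}
Part 2 of Corollary \ref{formula} is special to characteristic $2$. Let $Z\subset\bp^2$ be the cuspidal cubic, parametrized by $s\mapsto(s^2,s^3)$. Then $P^1[Z]=[Z]^2$ has odd degree. The derivative of the parametrization vanishes at the cusp to order $2$ in characteristic $2$, and to order $1$ otherwise. So $\mathcal N$ has degree $5$ in characteristic $2$, but degree $6$ in every other characteristic.
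\end{rmk}

\begin{rmk}
By \cite{gl}, $\bz/p\{n\}\cong\Omega^n_{\log}[n]$. Theorems \ref{exists} and \ref{wild} therefore show that on $K(\bz/p,2n,n)$ the operation $P^j$ is induced by a canonical class in
$$\operatorname{Ext}^{j(p-1)}\bigl(\Omega^n_{\log},\Omega^{n+j(p-1)}_{\log}\bigr),$$
computed in Nisnevich sheaves of abelian groups on $Sm/k$.
\end{rmk}

\end{document}
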